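# Finite reductive groups with odd Morava K-theory

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Let $\mathbf k$ be an algebraic closure of the finite field $\mathbf F_p$ and let $q$ be a power of $p$. Let $G$ be a connected reductive group over $\mathbf k$ with an $\mathbf F_q$-structure, with Frobenius map $F$ and finite group of rational points $G^F$.

Fix a prime $\ell$. For $n\ge1$ let $K(n)$ be the $n$-th Morava K-theory at $\ell$. We say that a finite group $\Gamma$ is *even at height $n$* if $K(n)^i(B\Gamma)=0$ for all odd $i$. We consider the following question.

(a) *If $\ell\ne p$, is $G^F$ even at every height?*

**0.2.** Hopkins, Kuhn and Ravenel conjectured that every finite group is even at every height, see [HKR]. Tanabe [Ta] proved that (a) has a positive answer for split $G$ when the integral homology of the corresponding complex group has no $\ell$-torsion.

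Kriz [Kr] disproved the general conjecture, using the group of upper unitriangular matrices in $GL_4(\mathbf F_3)$ and $\ell=3$. Kriz and Lee [KL] extended his example to all odd primes. In these examples $\ell$ is the defining characteristic. As far as we know, (a) has remained open for the torsion primes of $G$, which Tanabe's theorem excludes.

In this paper we show that the answer to (a) is negative.

**0.3.** From now on $\ell=3$ and $p\ne3$. Let $V=\mathbf k^3$ and let $m\ge4$. Let $G_m$ be the image of
$$SL(V)^m\to GL(V^{\otimes m}),\qquad (g_1,\dots,g_m)\mapsto g_1\otimes\dots\otimes g_m .$$
This is a connected semisimple group of type $A_2\times\dots\times A_2$ ($m$ factors).

Define $\epsilon\in\{1,-1\}$ by $q\equiv\epsilon \bmod 3$. For an invertible matrix $g$ let $g^{(q)}$ be obtained by raising each entry to the $q$-th power, and set
$$F(g)=g^{(q)}\ \text{ if }\epsilon=1,\qquad F(g)={}^t(g^{(q)})^{-1}\ \text{ if }\epsilon=-1.$$
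We use the standard bases of $V$ and $V^{\otimes m}$. We have $F(g_1\otimes\dots\otimes g_m)=F(g_1)\otimes\dots\otimes F(g_m)$. Hence $F$ restricts to the Frobenius map of an $\mathbf F_q$-structure on $G_m$, which is split if $\epsilon=1$ and of unitary type if $\epsilon=-1$.

**Theorem 0.4.** *Assume that $q\equiv2,4,5$ or $7\bmod 9$. Then, at the prime $3$, the group $K(n)^*(BG_m^F)$ has nonzero elements of odd degree for every $n\ge m$.*

For example, the split group $G_4(\mathbf F_4)$ and the split group $G_4(\mathbf F_7)$ have odd Morava K-theory at all heights $n\ge4$.

**0.5.** The proof uses two published results, which are stated in Section 1. One is the theorem of Kriz. The other is a theorem of Barthel and Stapleton [BS], according to which evenness passes to centralizers at a lower height. The idea of transporting evenness through centralizers is theirs.

The new step is to exhibit Kriz's group as a retract of the centralizer of an abelian $3$-subgroup of $G_m^F$. It is not enough to find his group as a subgroup, or even as a Sylow subgroup, since its odd classes need not extend to a larger group.

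Theorem 0.4 answers 0.1(a), but it does not classify the finite reductive groups which are even. In particular, we prove nothing for $\ell\neq3$, or for $G$ simple or simply connected.

**0.6. Notation.** We fix a primitive cube root of unity $\zeta\in\mathbf k$ and set $\mu_3=\langle\zeta\rangle$. Exponents of elements of order $3$ are taken in $\mathbf F_3$.

The standard basis of $V$ is $\{e_i;\ i\in\mathbf F_3\}$. Let $T$ be the group of diagonal matrices in $SL(V)$. For $t\in T$ we write $te_i=t(i)e_i$.

For a group $H$ and a subset $X$ of $H$, $Z_H(X)$ is the centralizer of $X$ in $H$. Let $U$ be the group of upper unitriangular matrices in $GL_4(\mathbf F_3)$. Let $E_n$ be Morava E-theory of height $n$ at the prime $3$.

## Contents

1. Even groups.
2. An abelian subgroup and its centralizer.
3. Rational points.
4. Complements.

## 1. Even groups

**1.1.** Let $\Gamma$ be a finite group. By [Ra], $K(n)^*(B\Gamma)$ is finitely generated over $K(n)^*$. We use the following standard fact, see [HS, §8].

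(a) *$\Gamma$ is even at height $n$ if and only if $E_n^*(B\Gamma)$ is a free $E_n^*$-module concentrated in even degrees.*

The following is the theorem of Barthel and Stapleton [BS].

(b) *Let $1\le t<n$. Assume that $E_n^*(B\Gamma)$ is free and concentrated in even degrees. Let $g_1,\dots,g_{n-t}$ be commuting elements of $\Gamma$ whose orders are powers of $3$, and let $C=Z_\Gamma(\{g_1,\dots,g_{n-t}\})$. Then $E_t^*(BC)$ is free and concentrated in even degrees.*

They obtain it from a refinement of the transchromatic character map of [St]. After extension of scalars to a faithfully flat $E_t^*$-algebra, that map identifies $E_n^*(B\Gamma)$ with the sum of the $E_t^*(BC)$ over the conjugacy classes of tuples as in (b).

The following is the theorem of Kriz [Kr].

(c) *The group $U$ is not even at height $2$.*

**Lemma 1.2.** *Let $\Gamma$ be a finite group and let $A$ be an abelian $3$-subgroup of $\Gamma$ generated by $d\geq1$ elements. Assume that $U$ is a retract of $Z_\Gamma(A)$. Then $\Gamma$ is not even at any height $n\ge d+2$.*

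Assume that $\Gamma$ is even at some height $n\ge d+2$. Complete the $d$ generators of $A$ to a sequence of length $n-2$ by adding copies of $1$. By 1.1(a) and 1.1(b) with $t=2$, the group $Z_\Gamma(A)$ is even at height $2$. Since $U$ is a retract of $Z_\Gamma(A)$, the module $K(2)^*(BU)$ is a direct summand of $K(2)^*(BZ_\Gamma(A))$. Hence $U$ is even at height $2$. This contradicts 1.1(c). The lemma is proved.

## 2. An abelian subgroup and its centralizer

**2.1.** In the remainder of this paper we fix $m\ge4$ and write $G=G_m$. If two tensor products of invertible matrices are equal, then their corresponding factors are proportional. Taking determinants, we obtain:

(a) *For $g_j,g'_j\in SL(V)$, we have $g_1\otimes\dots\otimes g_m=g'_1\otimes\dots\otimes g'_m$ if and only if $g'_j=z_jg_j$ with $z_j\in\mu_3$ and $z_1z_2\cdots z_m=1$.*

Define $x,y\in SL(V)$ by $xe_i=\zeta^ie_i$ and $ye_i=e_{i-1}$. Both have order $3$. For $t\in T$ we have $(yty^{-1})(i)=t(i+1)$. In particular, $yxy^{-1}=\zeta x$. We show:

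(b) *Let $g\in SL(V)$ and $\lambda\in\mathbf F_3$. Then $gxg^{-1}=\zeta^\lambda x$ if and only if $g\in Ty^\lambda$.*

The condition says that $y^{-\lambda}g$ commutes with $x$. Since $x$ has distinct eigenvalues, this means that $y^{-\lambda}g\in T$. As $y$ normalizes $T$, (b) follows. We show:

(c) *Let $t\in T$ and $h\in\mathbf F_3$. Then $tyt^{-1}=\zeta^{-h}y$ if and only if $t\in\mu_3x^h$.*

The matrix $tyt^{-1}y^{-1}$ is diagonal with entries $t(i)/t(i+1)$. It equals $\zeta^{-h}$ if and only if $t(i)=t(0)\zeta^{hi}$ for all $i$, that is, $t=t(0)x^h$. In that case $\det t=1$ gives $t(0)\in\mu_3$. This proves (c).

**2.2.** For $g\in SL(V)$ and $j\in[1,m]$, let $g_{[j]}\in G$ act as $g$ on the $j$-th tensor factor and as $1$ on the others. We set
$$a=x\otimes x\otimes\dots\otimes x,\qquad b_j=y_{[j]}\,y_{[m]}^{-1}\quad(1\le j\le m-1).$$
These elements have order $3$, and the $b_j$ commute with each other. We also have $b_jab_j^{-1}=\zeta\zeta^{-1}a=a$. We define
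$$A=\langle a,b_3,\dots,b_{m-1}\rangle,\qquad Q=\langle b_1,b_2\rangle,$$
$$S=\{t_1\otimes t_2\otimes1\otimes\dots\otimes1;\ t_1,t_2\in T\}.$$
Thus $A$ is an abelian $3$-group generated by $m-2$ elements. The group $S$ is a torus of dimension $4$, normalized by $Q$.

**Proposition 2.3.** *We have $Q\cong\mathbf F_3^2$ and $Z_G(A)=A\times(S\rtimes Q)$.*

Let $g=g_1\otimes\dots\otimes g_m\in G$. By 2.1(a),(b), $g$ commutes with $a$ if and only if

(a) $g_j=t_jy^{\lambda_j}$ with $t_j\in T$, $\lambda_j\in\mathbf F_3$ and $\lambda_1+\dots+\lambda_m=0$.

Assume that (a) holds and let $3\le j\le m-1$. By 2.1(a), $g$ commutes with $b_j$ if and only if, for some $z\in\mu_3$,
$$t_jyt_j^{-1}=zy,\qquad t_my^{-1}t_m^{-1}=z^{-1}y^{-1}.$$
The second equation is equivalent to $t_myt_m^{-1}=zy$. By 2.1(c), the two equations say that $t_j$ and $t_m$ lie in $\mu_3x^h$ for the same $h\in\mathbf F_3$.

Since $m\ge4$, there is at least one such $j$. Hence $g\in Z_G(A)$ if and only if (a) holds and $t_3,\dots,t_m$ all lie in a single coset $\mu_3x^h$. The scalars which occur in $t_3,\dots,t_m$ can be moved into $t_1$, because $\mu_3\subset T$. Thus $Z_G(A)$ consists of the elements

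(b) $\quad t_1y^{\lambda_1}\otimes t_2y^{\lambda_2}\otimes x^hy^{\lambda_3}\otimes\dots\otimes x^hy^{\lambda_m}$

with $t_1,t_2\in T$ and $h,\lambda_1,\dots,\lambda_m\in\mathbf F_3$ such that $\sum_j\lambda_j=0$.

By 2.1(a), the element (b) determines $(h,\lambda_1,\dots,\lambda_m)$. Since $y$ normalizes $T$ and commutes with $x$ up to a scalar, we obtain a homomorphism
$$\pi:Z_G(A)\to\mathbf F_3\times\Big\{\lambda\in\mathbf F_3^m;\ \sum_j\lambda_j=0\Big\}.$$
Its kernel is $S$.

The elements $a,b_1,\dots,b_{m-1}$ commute and have order $3$, and $\pi$ maps them to a basis of its target. Hence they generate a complement to $S$ in $Z_G(A)$, this complement is $A\times Q$, and $Q\cong\mathbf F_3^2$. Finally, $A$ is central in $Z_G(A)$. The proposition is proved.

**2.4.** Let $S_3=\{s\in S;\ s^3=1\}$. Since $S$ is a torus of dimension $4$ and $p\ne3$, the group $S_3$ has order $3^4$.

For a function $\phi:\mathbf F_3^2\to\mathbf F_3$, let $s_\phi\in GL(V^{\otimes m})$ be the diagonal matrix which multiplies $e_i\otimes e_j\otimes w$ by $\zeta^{\phi(i,j)}$ for all $w\in V^{\otimes(m-2)}$. Let $M$ be the $\mathbf F_3$-vector space of functions with basis
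$$1,\quad i,\quad j,\quad i^2-j^2.$$
We show:

(a) *The map $\phi\mapsto s_\phi$ is an isomorphism $M\to S_3$.*

Any $\phi\in M$ can be written as $\phi(i,j)=f(i)+f'(j)$ with
$$\sum_if(i)+\sum_jf'(j)=0.$$
Indeed, this is clear for each of the four basis elements. Choose $\eta\in\mathbf k^*$ with $\eta^3=\zeta^{-\sum_if(i)}$. Define diagonal matrices $t_1,t_2$ by
$$t_1(i)=\eta\,\zeta^{f(i)},\qquad t_2(j)=\eta^{-1}\zeta^{f'(j)}.$$
Both have determinant $1$, and $s_\phi=t_1\otimes t_2\otimes1\otimes\dots\otimes1$. Thus $s_\phi\in S$, and clearly $s_\phi^3=1$. The homomorphism $\phi\mapsto s_\phi$ is injective and $|M|=|S_3|$. This proves (a).

**Proposition 2.5.** *The group $S_3\rtimes Q$ is isomorphic to $U$.*

By 2.1, conjugation by $b_1^{\lambda_1}b_2^{\lambda_2}$ corresponds under 2.4(a) to the substitution
$$\phi(i,j)\mapsto\phi(i+\lambda_1,j+\lambda_2).$$
Set $u=i+j$ and $v=i-j$. Since $2$ is invertible in $\mathbf F_3$, the pair $(u,v)$ is a system of coordinates on $\mathbf F_3^2$, and $M$ has the basis $1,u,v,uv$. Moreover $Q=Q'\times Q''$, where $Q'$ translates $u$ and fixes $v$, while $Q''$ translates $v$ and fixes $u$.

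Let $D$ be the two-dimensional representation of a cyclic group of order $3$ over $\mathbf F_3$ in which a generator acts by a single Jordan block. The $Q'$-module spanned by $1,u$ and the $Q''$-module spanned by $1,v$ are both isomorphic to $D$. Hence $M\cong D\boxtimes D$ as a module over $Q'\times Q''$.

On the other hand, $U$ consists of the block matrices
$$\begin{pmatrix}\gamma&X\\0&\gamma'\end{pmatrix},$$
where $\gamma,\gamma'$ are upper unitriangular of size $2$ and $X$ is any $2\times2$ matrix over $\mathbf F_3$. It is the semidirect product of the additive group of the matrices $X$ by the group of pairs $(\gamma,\gamma')$, which acts by $X\mapsto\gamma X\gamma'^{-1}$. This module is $D\boxtimes D^*$, and $D^*\cong D$. The proposition follows.

## 3. Rational points

**3.1.** Set $r=\epsilon q$, so that $r\equiv1\bmod3$. On diagonal matrices $F$ acts as $t\mapsto t^r$. Hence $F(x)=x$. Since $y$ is a permutation matrix, we have $F(y)=y$ for both values of $\epsilon$.

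It follows that $F$ fixes $a$ and each $b_j$. So $A$ and $Q$ are contained in $G^F$. The torus $S$ is $F$-stable, and
$$S^F=\{s\in S;\ s^{r-1}=1\}.$$
Taking fixed points of $F$ in Proposition 2.3, we obtain

(a) $\quad Z_{G^F}(A)=A\times(S^F\rtimes Q)$.

**Proposition 3.2.** *Assume that $q\equiv2,4,5$ or $7\bmod9$. Then $U$ is a retract of $Z_{G^F}(A)$.*

Under this assumption $r\equiv4$ or $7\bmod 9$. Thus $r-1$ is divisible by $3$ but not by $9$, and the Sylow $3$-subgroup of the abelian group $S^F$ is $S_3$.

Write $S^F=S_3\times S'$, where $S'$ has order prime to $3$. Then $S'$ is stable under $Q$. By 3.1(a), the group $A\times S'$ is normal in $Z_{G^F}(A)$ and has $S_3\rtimes Q$ as a complement. Hence $S_3\rtimes Q$ is a retract of $Z_{G^F}(A)$. It remains to use Proposition 2.5.

**3.3.** We prove Theorem 0.4. The abelian $3$-subgroup $A$ of $G^F$ is generated by $m-2$ elements. By Proposition 3.2, $U$ is a retract of its centralizer in $G^F$. By Lemma 1.2 with $d=m-2$, the group $G^F$ is not even at any height $n\ge m$. The theorem is proved.

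**Corollary 3.4.** *In the setup of Theorem 0.4, for every $n\ge m$, the module $E_n^*(BG_m^F)$ is not a free $E_n^*$-module concentrated in even degrees.*

This follows from Theorem 0.4 and 1.1(a).

## 4. Complements

**4.1.** Assume that $q\equiv4$ or $7\bmod9$. The simply connected cover of $G_m$ is $SL_3^m$. The integral homology of $SL_3(\mathbf C)^m$ is torsion-free, so by [Ta] the group $SL_3(\mathbf F_q)^m$ is even at every height. This group has the same order as $G_m^F$. Thus Theorem 0.4 implies:

(a) *In non-defining characteristic, evenness of $G^F$ is not invariant under central isogenies of $G$.*

There is no conflict with Tanabe's theorem. By 2.1(a), the complex group corresponding to $G_m$ has fundamental group $(\mathbf Z/3)^{m-1}$, so its first homology group has $3$-torsion.

**4.2.** The congruence condition on $q$ is used only in 3.2. If $q\equiv\pm1\bmod9$, then 3.1(a) still holds. However, the Sylow $3$-subgroup of $S^F$ is then larger than $S_3$, and Kriz's theorem does not apply directly. We do not know whether $G_m^F$ is even in that case. Our argument also leaves open the heights $n<m$.

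## References

[BS] T. Barthel and N. Stapleton, *Centralizers in good groups are good*, Algebr. Geom. Topol. 16 (2016), 1453–1472.

[HKR] M. J. Hopkins, N. J. Kuhn and D. C. Ravenel, *Generalized group characters and complex oriented cohomology theories*, J. Amer. Math. Soc. 13 (2000), 553–594.

[HS] M. Hovey and N. P. Strickland, *Morava K-theories and localisation*, Mem. Amer. Math. Soc. 139 (1999), no. 666.

[Kr] I. Kriz, *Morava K-theory of classifying spaces: some calculations*, Topology 36 (1997), 1247–1273.

[KL] I. Kriz and K. P. Lee, *Odd-degree elements in the Morava K(n) cohomology of finite groups*, Topology Appl. 103 (2000), 229–241.

[Ra] D. C. Ravenel, *Morava K-theories and finite groups*, Contemp. Math. 12 (1982), 289–292.

[St] N. Stapleton, *Transchromatic generalized character maps*, Algebr. Geom. Topol. 13 (2013), 171–203.

[Ta] M. Tanabe, *On Morava K-theories of Chevalley groups*, Amer. J. Math. 117 (1995), 263–278.
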